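\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\id}{\mathrm{id}}
\newcommand{\To}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
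\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Reconstructing the de Rham complex in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the reconstruction theorem of Achinger and Suh to truncations of arbitrary length. Let $X$ be a smooth variety over a perfect field of characteristic $p>0$, liftable or not. For every $n\geq 1$, an explicit Koszul construction recovers all truncations of the de Rham complex in $p^n$ consecutive degrees from Serre's two-term complex $W_n\cO_X\to Z_n\Omega^1_X$. For large $n$ this gives the entire de Rham complex. For $n=1$ it shows that the truncation in degrees at most one determines those in $p$ consecutive degrees, which is the optimal range. We deduce that a de Rham complex which is decomposable in degrees at most $p^{n-1}$ has a $\ZZ/p^n$-grading. The case $n=1$ of this is the theorem of Drinfeld, Bhatt--Lurie, and Li--Mondal.

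The proofs work for abstract Koszul complexes with one additional piece of structure, which we call a \emph{Cartier map}. Without it, and over any ring, we show that decomposability in degrees at most $m$ implies decomposability in any $m$ consecutive degrees.

Two examples in the appendix show that these bounds are sharp for abstract Koszul complexes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Long truncations of the de Rham complex}

Let $X$ be a smooth variety over a perfect field $k$ of characteristic $p>0$, and let $K_X=F_*\Omega^\bullet_{X/k}$, where $F$ is the absolute Frobenius. Deligne and Illusie \cite{DI} identified the extension class of $\tau_{\leq 1}K_X$ with the obstruction to lifting $X$ to $W_2(k)$, and proved that $\tau_{<p}K_X$ is decomposable when this obstruction vanishes. Achinger and Suh \cite{AS} found that $\tau_{\leq 1}K_X$ controls short truncations in every degree, whether or not $X$ lifts:
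\begin{equation}\label{eqn:AS}
  \tau_{[q-m,q]}K_X\;\simeq\;\tau_{\geq q-m}\,L\Gamma^q(\tau_{\leq 1}K_X)
\end{equation}
for all $q$ and all $m\leq p-2$.\footnote{In \cite[Theorem~1.4]{AS} the range is printed as $m<p$. The proof rests on \cite[Theorem~2.8]{AS}, which covers $m=p-1$ only for $q=m$. The abstract and \S 1.4 of that paper treat $p$ consecutive degrees as open for odd $p$.}
A separate calculation gave them the two-term truncations for $p=2$. In \cite[\S 1.4]{AS} they ask for a computation in $p$ consecutive degrees, for the abstract property of $K_X$ that makes it possible, and for its relation to Drinfeld's decomposition. Formula \eqref{eqn:AS} cannot hold for $m=p$, since Petrov \cite{P1} constructed a liftable $X$ for which $\tau_{\leq p}K_X$ is not decomposable.

We answer these questions, and we remove the bound on the length by passing to Witt vectors. Let $Z_n\Omega^1_X$ be the sheaf of one-forms to which the Cartier operator $C$ can be applied $n$ times. Serre's map $\partial_n(a_0,\ldots,a_{n-1})=\sum_j a_j^{p^{n-1-j}-1}da_j$ (see \cite{Se,Il2}) fits into an exact sequence of $W_n\cO_X$-modules
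\[
  0\To W_n\cO_X\xrightarrow{\ F\ }F_*W_n\cO_X\xrightarrow{\ \partial_n\ }F^n_*Z_n\Omega^1_X\xrightarrow{\ C^n\ }\Omega^1_X\To 0 .
\]
For $n=1$ its two middle terms form $\tau_{\leq 1}K_X$. Given a $W_n\cO_X$-module $E$ with a section $1$, let $\Gamma_W(E)$ be the universal $\cO_X[t]$-algebra $A$ with a $W\cO_X$-linear map $E\to W(A)$ sending $1$ to $[t]$. This algebra is graded.

\begin{theorem}\label{thm:main}
Let $n\geq 1$, and put $E=F_*W_n\cO_X$ and $Z=F^n_*Z_n\Omega^1_X$. For every $q\geq 0$ there is a natural isomorphism in the derived category of $X$
\[
  \tau_{[q-p^n+1,\,q]}K_X\;\simeq\;\bigl[\,\Gamma_W^q(E)\to\Gamma_W^{q-1}(E)\otimes Z\to\Gamma_W^{q-2}(E)\otimes\Lambda^2Z\to\cdots\to\Lambda^qZ\,\bigr].
\]
The right hand side is the Koszul complex of $\partial_n$ (Definition~\ref{def:kos}), a complex of vector bundles in degrees $0,\ldots,q$. In particular, it represents all of $K_X$ if $\dim X\leq q<p^n$.
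\end{theorem}

For $n=1$, this lets us compute the derived divided powers in \eqref{eqn:AS} without truncating them.

\begin{corollary}\label{cor:main}
For every $q\geq 0$ we have
\[
  L\Gamma^q(\tau_{\leq 1}K_X)\;\simeq\;\bigoplus_{j\geq 0}\tau_{[q-pj-p+1,\,q-pj]}K_X .
\]
In particular, \eqref{eqn:AS} holds in the optimal range $m\leq p-1$.
\end{corollary}

\subsection{\texorpdfstring{Decompositions modulo $p^n$}{Decompositions modulo prime powers}}

We say that a complex $K$ \emph{decomposes modulo $N$} if $K\simeq\bigoplus_{c\in\ZZ/N}K_c$ with $\cH^i(K_c)=0$ for $i\not\equiv c$. Drinfeld \cite{Dr}, Bhatt--Lurie \cite{BL1}, and Li--Mondal \cite{LM} proved that $K_X$ decomposes modulo $p$ if $X$ lifts to $W_2(k)$, that is, if $\tau_{\leq 1}K_X$ is decomposable. This strengthens \cite[Theorem~1.1]{AS}, and it is the case $n=1$ of our next result.

\begin{theorem}\label{thm:grading-intro}
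If $\tau_{\leq p^{n-1}}K_X$ is decomposable, then $K_X$ decomposes modulo $p^n$.

Suppose that $K_X$ is not decomposable, and let $e\geq 1$ be the least power of $p$ such that $\tau_{\leq e}K_X$ is not decomposable. Then $K_X$ decomposes modulo $N$ if and only if $N$ divides $e$. In the conjugate spectral sequence we have $d_r=0$ unless $r\equiv 1\pmod e$, and on every row $d_{e+1}$ is, up to sign, the contraction with one and the same class in $H^{e+1}(X,\Lambda^eT_X)$.
\end{theorem}

For $e=1$ the last assertion recovers \cite[Theorem~1.3]{AS} up to sign. For $e=p$ the class is the one computed in \cite[Theorem~1.2]{P1}.

\subsection{Abstract Koszul complexes and Cartier maps}

As in \cite{AS}, the arguments are homological. An \emph{abstract Koszul complex} is a commutative differential graded algebra $K$ in a ringed topos whose cohomology is the exterior algebra on $\cH^1(K)$; the precise conventions are given below. A \emph{Cartier map} on $K$ is a $p$-linear map $\psi\colon\cZ^1K\to\cH^1(K)$ such that $\psi(h^{j-1}dh)=[h^{pj-1}dh]$. The definition is modelled on the use of the inverse Cartier operator for $p=2$ in \cite[\S 4]{AS}. De Rham complexes have a Cartier map, and so does every abstract Koszul complex over a $p$-torsion-free $\ZZ_{(p)}$-algebra. We prove the results above for abstract Koszul complexes with a Cartier map (Theorems~\ref{thm:reconstr} and~\ref{thm:grading}).

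In the absence of a Cartier map we still have the following statement. It contains \cite[Corollary~2.11]{AS}, and it makes no assumption on the ring.

\begin{theorem}[see Section~\ref{s:general}]\label{thm:general}
Let $K$ be an abstract Koszul complex and let $m\geq 1$. If $\tau_{\leq m}K$ is decomposable, then $\tau_{[a,b]}K$ is decomposable whenever $b-a<m$.
\end{theorem}

Example~\ref{ex:A1} shows that this is sharp for $m=p^n-1$, and that the Cartier map cannot be omitted from the other results. Example~\ref{ex:A2} shows that the number $p^n$ in Theorems~\ref{thm:reconstr} and~\ref{thm:grading} cannot be increased. These examples are not de Rham complexes; we do not address sharpness among de Rham complexes for $n\geq 2$.

\subsection{Relation to the de Rham stack}

By Drinfeld and Bhatt--Lurie, $K_X$ is the cohomology of a gerbe banded by the divided power hull of the tangent bundle \cite{Dr,BL2}; see \cite[\S 2]{Bh} for a survey. This picture suggested our construction, and we use their description of that hull by Witt vectors. We do not use the stack itself. The contraction operators of Section~\ref{s:grading} are an explicit form of the torsor structure. In another form they go back to Arinkin--C\u{a}ld\u{a}raru--Hablicsek \cite{ACH}, who view the dual of $K_X$ as a line bundle on a derived scheme.

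Petrov \cite{P2} used the gerbe to decompose $K_X$ for quasi-$F$-split $X$. Ishizuka and Yoshikawa \cite{IY} used it to show that $K_X$ is decomposable as soon as $\cO_X\to K_X$ splits, and the implication (i)$\Rightarrow$(ii) in Theorem~\ref{thm:grading} is an abstract version of their result. The use of cosimplicial commutative algebras follows \cite{P1}, where the extensions are described in degrees at most $p$ and higher degrees are left open.

\subsection*{Notation}

We work in a ringed topos with enough points and structure sheaf $\cO$. A \emph{cdga} is a commutative differential graded $\cO$-algebra in nonnegative degrees in which $z^2=0$ for all $z$ of degree one. The last condition is automatic if $2$ is invertible. We write $\cZ^iK$, $\cB^iK$, and $\cH^i(K)$ for cocycles, coboundaries, and cohomology.

An \emph{abstract Koszul complex} is a cdga $K$ such that multiplication gives $\Lambda^i\cH^1(K)\simeq\cH^i(K)$ for all $i\geq 0$, and such that $K^0$, $\cB^1K$, $\cZ^1K$, and $\cH^1(K)$ are flat. A complex is \emph{decomposable} if it is isomorphic to $\bigoplus\cH^i[-i]$ in the derived category.

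We write $\Kos^q(u)$ for the Koszul complex of $u\colon M\to M'$, with $\Gamma^{q-i}M\otimes\Lambda^iM'$ in degree $i$ and with $d(x^{[j]})=x^{[j-1]}u(x)$. If the source, target, kernel, image, and cokernel of $u$ are flat, then by \cite[Propositions~2.5 and~2.7]{AS}
\begin{equation}\label{eqn:kos}
  \Kos^q(u)\simeq L\Gamma^q[M\to M'],\qquad \cH^i(\Kos^q(u))=\Gamma^{q-i}(\ker u)\otimes\Lambda^i(\operatorname{cok}u).
\end{equation}

\section{Koszul complexes over the Witt vectors}\label{s:witt}

In Sections~\ref{s:witt}--\ref{s:grading}, $\cO$ is a $\ZZ_{(p)}$-algebra. We regard $\cO$-modules as $W(\cO)$-modules through the projection $W(\cO)\to\cO$, and we put $W_0=0$.

\subsection{Preliminaries on Witt vectors}

The Frobenius $F\colon W\to W$ is faithfully flat. Over $\ZZ_{(p)}$, its kernel is isomorphic to $\Ga^\sharp=\Spec\Gamma(\ZZ_{(p)})$, compatibly with the projections to $\Ga$; see \cite[Lemma~3.2.6 and \S 3.4]{Dr} and \cite[Variant~3.4.12]{BL1}. This isomorphism respects the $\Ga$-module structures, as one checks over $\mathbf{Q}$. Since $V(1)a=V(Fa)$, a $W(\cO)$-linear map from an $\cO$-module $M$ to $W(A)$ lands in the kernel of $F$. The universal property of divided powers therefore reads
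\begin{equation}\label{eqn:gamma}
  \Hom_{\cO\text{-alg}}(\Gamma(M),A)=\Hom_{W(\cO)}(M,W(A)).
\end{equation}
The $i$-th component of the universal map $M\to W(\Gamma(M))$ takes values in $\Gamma^{p^i}(M)$.

Next, let $A\oplus I$ be a trivial square-zero extension of a ring $A$. Then $W(A\oplus I)=W(A)\oplus I^{\mathbf N}$. Addition on $I^{\mathbf N}$ is componentwise, an element $x\in W(A)$ acts on the $i$-th factor through its ghost component $w_i(x)$, and $F(z_0,z_1,\ldots)=(pz_1,pz_2,\ldots)$. If $d\colon A\to I$ is a derivation, then
\begin{equation}\label{eqn:delta}
  W(\id+d)(a)=a+\delta(a),\qquad\text{where}\quad\delta(a)_i=\sum_{j\leq i}a_j^{p^{i-j}-1}da_j .
\end{equation}
All of this is verified on ghost components in the universal case, and holds for $W_n$ as well. Note that $\delta$ is a derivation which commutes with $F$.

\subsection{Definition and examples}

\begin{defin}[Koszul datum]
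An \emph{admissible module of length $n$} is a $W_n(\cO)$-module $E$ containing $W_n(\cO)$ such that for every local section $a$ of $E$ there is an $f\in W_{n-1}(\cO)$ with
\begin{equation}\label{eqn:adm}
  V(x)\,a=V(xf)\qquad\text{for all }x\in W_{n-1}(\cO).
\end{equation}
Then $\bar E=E/W_n(\cO)$ is an $\cO$-module. A \emph{Koszul datum of length $n$} is a $W_n(\cO)$-linear map $\partial\colon E\to Z$ from such a module to an $\cO$-module, with kernel $W_n(\cO)$ and with flat cokernel $H$. It is \emph{flat} if $Z$, and hence $\bar E$, is flat over $\cO$. Morphisms of Koszul data are maps of complexes preserving $1$.
\end{defin}

\begin{example}\label{ex:data}
(a) A Koszul datum of length one is a two-term complex of $\cO$-modules with $\cH^0=\cO$ and $\cH^1$ flat.

(b) For $H$ flat, the zero map $W_n(\cO)\to H$ is a flat Koszul datum, which we call \emph{split}.

(c) Given any Koszul datum $\partial$, let $Z'$ be the free $\cO$-module on the sheaf of sets $Z$. The projection $\partial'\colon E\times_ZZ'\to Z'$ is a flat Koszul datum, with a functorial quasi-isomorphism to $\partial$.
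\end{example}

\subsection{Divided powers of admissible modules}

\begin{defin}
For $E$ admissible, $\Gamma_W(E)$ is the commutative $\cO[t]$-algebra generated by symbols $\lambda_i(a)$, for $a\in E$ and $i\geq 0$, subject to the relations expressing that $\lambda=(\lambda_0,\lambda_1,\ldots)\colon E\to W(\Gamma_W(E))$ is $W(\cO)$-linear and that $\lambda(1)=[t]$. We give $t$ weight $1$ and $\lambda_i(a)$ weight $p^i$. The relations are homogeneous, and $\Gamma^q_W(E)$ denotes the part of weight $q$.
\end{defin}

\begin{lemma}\label{lem:flat}
Let $E$ be admissible of length $n$, with $\bar E$ flat. Then $\Gamma_W(E)$ is a flat $\cO[t]/(t^{p^n})$-algebra, and $\Gamma_W(E)/t=\Gamma(\bar E)$. If $n=1$, then $\Gamma_W(E)=\Gamma(E)/(1^{[j]}:j\geq p)$, with $t=1^{[1]}$.
\end{lemma}

\begin{proof}
Since $V^n(1)$ kills $E$, we have $V^n[t^{p^n}]=V^n(1)[t]=0$, so $t^{p^n}=0$. The reduction modulo $t$ is given by \eqref{eqn:gamma}.

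Each relation involves finitely many Witt components, so $\Gamma_W$ commutes with stalks and filtered colimits. On a stalk, write $\bar E$ as a filtered colimit of finite free modules and pull $E$ back to each of them. This reduces flatness to the case where the images of $a_1,\ldots,a_r\in E$ form a basis of $\bar E$. Let $f_j\in W(\cO)$ lift the Witt vector attached to $a_j$ by \eqref{eqn:adm}. The $W(\cO)$-module $E$ is generated by $1$ and the $a_j$, with the relations $V^n(x)\cdot 1=0$ and $V(x)a_j=V(xf_j)\cdot 1$. Over $\cO[t]/(t^{p^n})$, giving $\lambda$ thus amounts to giving Witt vectors $\alpha_j=\lambda(a_j)$ with $V(xF\alpha_j)=V(xf_j[t^p])$ for all $x$, that is, with
\[
  F\alpha_j=f_j[t^p]\qquad(j=1,\ldots,r).
\]
Hence $\Spec\Gamma_W(E)\to\Spec\cO[t]/(t^{p^n})$ is a base change of the flat map $F\colon W^r\to W^r$.

If $n=1$, then by \eqref{eqn:gamma} the algebra $\Gamma_W(E)$ is the quotient of $\Gamma(E)$ by the elements $\lambda_i(1)$, $i\geq 1$. In $\Gamma(\cO\cdot 1)$ these generate a homogeneous ideal with quotient $\Gamma_W(\cO)=\cO[t]/(t^p)$. This ideal must be the part of weight at least $p$.
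\end{proof}

\subsection{The Koszul complex of a Koszul datum}

Let $\partial\colon E\to Z$ be a flat Koszul datum of length $n$. Consider the map $a\mapsto\lambda(a)+[\partial a]$ from $E$ to the Witt vectors of the square-zero extension $\Gamma_W(E)\oplus(\Gamma_W(E)\otimes Z)$. It is $W(\cO)$-linear and sends $1$ to $[t]$. It is therefore classified by $\id+d$ for an $\cO[t]$-linear derivation $d\colon\Gamma_W(E)\to\Gamma_W(E)\otimes Z$, and
\begin{equation}\label{eqn:d}
  \delta(\lambda(a))=(\partial a,0,0,\ldots).
\end{equation}
Extend $d$ to a derivation of $\Gamma_W(E)\otimes\Lambda Z$ by $dZ=0$. By \eqref{eqn:delta}, \eqref{eqn:d}, and induction on $i$, the element $d\lambda_i(a)$ is the product of $\partial a$ with a polynomial in the $\lambda_j(a)$. So $d^2\lambda_i(a)$ is a multiple of $\partial a\wedge\partial a=0$, and $d^2=0$.

\begin{defin}\label{def:kos}
The \emph{Koszul complex} $\Kos_W(\partial)$ is the cdga $(\Gamma_W(E)\otimes\Lambda Z,d)$, where $Z$ has degree one and weight one. We write $\Kos_W^q(\partial)$ for its part of weight $q$.
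\end{defin}

For $z$ in a square-zero ideal, the point $[z]$ of $\Ga^\sharp$ has divided powers $(1,z,0,0,\ldots)$, by homogeneity. Hence $\Kos^q_W(\partial)$ reduces modulo $t$ to $\Kos^q(\bar E\to Z)$. By \eqref{eqn:kos} and Lemma~\ref{lem:flat}, the next lemma applies to $\Kos_W(\partial)$.

\begin{lemma}\label{lem:coh}
Let $P=\bigoplus_{q\geq 0}P(q)$ be a weight-graded dg algebra with flat terms over $\cO[t]/(t^{p^n})$. Suppose that the cohomology algebra of $P/t$ is $\Lambda H$, with $H$ in degree one and weight one. Then the cohomology algebra of $P$ is $(\Lambda H)[t]/(t^{p^n})$. In other words, $\cH^i(P(q))=t^{q-i}\Lambda^iH$ for $q-p^n<i\leq q$, and it is zero otherwise.
\end{lemma}

\begin{proof}
Filter $P(q)$ by the subcomplexes $t^jP(q-j)$. By flatness, the $j$-th graded piece is $(P/t)(q-j)$ for $j<p^n$, and it has cohomology only in degree $q-j$. The later steps of the filtration have cohomology in lower degrees, so all connecting maps vanish. Thus $\bigoplus_q\cH^q(P(q))$ maps isomorphically onto $\Lambda H$, and $t^j\colon\cH^i(P(i))\to\cH^i(P(i+j))$ is an isomorphism for $j<p^n$. This accounts for all the cohomology.
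\end{proof}

In particular, $\Kos_W$ takes quasi-isomorphisms of flat Koszul data to quasi-isomorphisms. For an arbitrary Koszul datum we put
\[
  L\Gamma^q_W(\partial)=\Kos^q_W(\partial'),
\]
with $\partial'$ as in Example~\ref{ex:data}(c). It is represented by $\Kos_W^q(\partial)$ if $\partial$ is flat.

\begin{corollary}\label{cor:length-one}
For a flat Koszul datum of length one, $L\Gamma^q_W(\partial)\simeq\tau_{\geq q-p+1}L\Gamma^q[E\to Z]$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:flat} gives a surjection of complexes $\Kos^q(\partial)\to\Kos^q_W(\partial)$ which sends $1^{[j]}$ to $t^j/j!$ for $j<p$. Now compare \eqref{eqn:kos} with Lemma~\ref{lem:coh}.
\end{proof}

\subsection{A cosimplicial model}\label{ss:cosimplicial}

We will compare $\Kos_W(\partial)$ with other cdgas by way of cosimplicial rings. Let $D$ be the Dold--Kan functor from complexes in nonnegative degrees to cosimplicial modules. If $A$ is a cdga, then $DA$ is a cosimplicial commutative ring. Explicitly,
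\[
  D^rA=\cZ^0\bigl(\Lambda(v_0,\ldots,v_r)\otimes A\bigr),\qquad\deg v_j=-1,\quad dv_j=-1,
\]
and the cosimplicial operators act on the indices. The sections of $D^rA$ are the elements $y+v_0\,dy$ with $y$ of degree zero in $\Lambda(v_1-v_0,\ldots,v_r-v_0)\otimes A$. The cup product on the cohomology of $DA$ agrees up to sign with the product on $\cH^*(A)$. We have $D^0A=A^0$, and $D^1A$ is the square-zero extension $A^0\oplus A^1$, with coface maps $\id+d$ and $\id$. A cocycle $z\in A^1$ corresponds to $(v_1-v_0)z$.

If $\partial$ is a flat Koszul datum, then each $D^r\partial=E\oplus Z^r$ is admissible, with flat quotient $D^r[\bar E\to Z]$. We can therefore form the cosimplicial ring $\Gamma_W(D\partial)$.

\begin{proposition}\label{prop:cosimplicial}
Let $\partial\colon E\to Z$ be a flat Koszul datum of length $n$, with cokernel $H$.
\begin{enumerate}[(a)]
\item The cohomology algebra of $\Gamma_W(D\partial)$ is $(\Lambda H)[t]/(t^{p^n})$.
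\item Let $A$ be a weight-graded cdga over $\cO[t]$, and let
\[
  f^0\colon E\To W(A^0),\qquad f^1\colon Z\To(\cZ^1A)^{\mathbf N}
\]
be $W(\cO)$-linear maps whose $i$-th components have weight $p^i$. Suppose that $f^0(1)=[t]$ and $\delta f^0=f^1\partial$. Then there is a natural map of weight-graded cosimplicial $\cO[t]$-algebras $\Gamma_W(D\partial)\to DA$, which sends the class of $z\in Z$ to the class of the zeroth component of $f^1(z)$.
\item There is a natural quasi-isomorphism $\Gamma^q_W(D\partial)\to D\Kos^q_W(\partial)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemmas~\ref{lem:flat} and~\ref{lem:coh}, it suffices to show that the cohomology algebra of $\Gamma(D[\bar E\to Z])$ is $\Lambda H$. Passing to stalks and filtered colimits, we may assume that $H$ is finite free. Then $D[\bar E\to Z]$ is cosimplicially homotopy equivalent to $D(H[-1])$. Finally, $\Gamma(D(H[-1]))$ is the cobar construction of the coalgebra $\Gamma(H)$, whose cohomology algebra is $\Ext^*_{\Sym H^\vee}(\cO,\cO)=\Lambda H$.

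(b) By \eqref{eqn:delta}, the normalized complex of the cosimplicial $W(\cO)$-module $W(DA)$ begins with $\delta\colon W(A^0)\to(A^1)^{\mathbf N}$. We claim that $(\cZ^1A)^{\mathbf N}$ consists of cocycles. The three coface maps send $z\in\cZ^1A$ to $x$, $x+y$, and $y$, where $x=(v_2-v_1)z$ and $y=(v_1-v_0)z$. Since $z^2=0$ we have $xy=0$, and hence $[x+y]=[x]+[y]$. Thus $[z]$ is a cocycle, and so is every $(z_0,z_1,\ldots)=\sum V^i[z_i]$ with $z_i\in\cZ^1A$.

It follows that $(f^0,f^1)$ is a map from $[E\to Z]$ to the normalized complex. It corresponds to a cosimplicial $W(\cO)$-linear map $D\partial\to W(DA)$ sending $1$ to $[t]$, and hence to a map $\Gamma_W(D\partial)\to DA$. This map preserves weights, because the Witt vectors whose $i$-th component has weight $p^i$ form a cosimplicial submodule of $W(DA)$. In weight one it is given by the zeroth Witt component.

(c) By \eqref{eqn:d}, part (b) applies to $A=\Kos_W(\partial)$ with $f^0=\lambda$ and $f^1(z)=(z,0,0,\ldots)$. Both sides have cohomology $(\Lambda H)[t]/(t^{p^n})$. The map is $\cO[t]$-linear, multiplicative up to sign, and the identity on $H$.
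\end{proof}

\section{\texorpdfstring{Truncations in $p^n$ consecutive degrees}{Long truncations}}

Let $K$ be an abstract Koszul complex, and write $H=\cH^1(K)$.

\subsection{Cartier maps}

\begin{defin}
A \emph{Cartier map} on $K$ is an additive map $\psi\colon\cZ^1K\to H$ such that
\[
  \psi(cz)=c^p\psi(z),\qquad\psi(h^{j-1}dh)=[h^{pj-1}dh]
\]
for all $c\in\cO$, $z\in\cZ^1K$, $h\in K^0$, and $j\geq 1$.
\end{defin}

Taking $c=p$ gives $(p-p^p)\psi=0$, so that $p\psi=0$.

\begin{example}\label{ex:cartier}
(a) If $p$ is a nonzerodivisor in $\cO$, then $\psi=0$ is a Cartier map. Indeed, $pj\cdot h^{pj-1}dh$ is exact and $H$ is torsion-free.

(b) Let $X\to S$ be a smooth morphism of $\mathbf F_p$-schemes, let $\pi\colon X'\to X$ be its Frobenius twist, and let $K=F_{X/S,*}\Omega^\bullet_{X/S}$. Then $\psi(\omega)=C^{-1}(\pi^*\omega)$ is a Cartier map. The same formula works with logarithmic poles along a relative normal crossings divisor.
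\end{example}

Fix a Cartier map $\psi$, and put
\begin{align*}
  E_n&=\{a\in W_n(K^0)\ :\ Fa\in W_{n-1}(\cO)\},\\
  Z_n&=\{(z_0,\ldots,z_{n-1})\in(\cZ^1K)^n\ :\ pz_i=0\text{ and }[z_i]=\psi(z_{i-1})\text{ for }0<i<n\}.
\end{align*}

\begin{lemma}\label{lem:datum}
The map $\delta$ of \eqref{eqn:delta} restricts to a Koszul datum $\partial_n\colon E_n\to Z_n$ of length $n$. Its cokernel is identified with $H$ by $z\mapsto[z_0]$. We have $\partial_1=\tau_{\leq 1}K$.
\end{lemma}

\begin{proof}
For $x\in W_n(\cO)$ we have $w_i(x)\equiv w_{i-1}(x)^p\pmod p$. Since $p\psi=0$, the subsheaf $Z_n$ is stable under $W_n(\cO)$. It is an $\cO$-module, because $w_0(Vx)=0$ and all $w_i(Vx)$ are divisible by $p$. The module $E_n$ is admissible because $V(x)a=V(xFa)$.

By induction on the components, the kernel of $\delta$ on $W_n(K^0)$ is $W_n(\cO)$. For every $a\in W_n(K^0)$, the components of $\delta(a)$ are closed, and for $i>0$
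\begin{equation}\label{eqn:psi-delta}
  \psi(\delta(a)_{i-1})=\sum_{j<i}\bigl[a_j^{p^{i-j}-1}da_j\bigr]=[\delta(a)_i].
\end{equation}
Moreover, $a$ lies in $E_n$ if and only if $F\delta(a)=\delta(Fa)$ vanishes, that is, if and only if $p\delta(a)_i=0$ for $0<i<n$. Thus $E_n=\delta^{-1}(Z_n)$.

Let $z\in Z_n$ satisfy $[z_0]=0$. We solve $\delta(a)=z$ locally, one component at a time. First choose $a_0$ with $da_0=z_0$. Once $a_0,\ldots,a_{i-1}$ are chosen, \eqref{eqn:psi-delta} shows that $z_i-\sum_{j<i}a_j^{p^{i-j}-1}da_j$ is exact, and we write it as $da_i$.

It remains to see that $Z_n\to H$ is surjective. For a flat module $M$, the submodule $M[p]$ killed by $p$ equals $M\otimes\cO[p]$. Hence $(\cZ^1K)[p]\to H[p]$ is surjective, and we can lift $\psi(z_0),\psi(z_1),\ldots$ in turn.
\end{proof}

\subsection{The reconstruction theorem}

We can now prove the main technical result of the paper.

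\begin{theorem}\label{thm:reconstr}
Let $K$ be an abstract Koszul complex with a Cartier map. For all $n\geq 1$ and $q\geq 0$ there is an isomorphism in the derived category, natural in $(K,\psi)$,
\[
  \tau_{[q-p^n+1,\,q]}K\;\simeq\;L\Gamma^q_W(\partial_n).
\]
\end{theorem}

\begin{proof}
Choose $N\geq n$ with $p^N>q$, and let $A=K[t]/(t^{p^N})$, with $K$ in weight zero. In $W(A^0)$ we have $[t]V^N(x)=V^N([t^{p^N}]x)=0$. Multiplication by $[t]$ therefore defines $W(\cO)$-linear maps on $E_N$ and $Z_N$,
\[
  f^0(a)=(ta_0,t^pa_1,\ldots,t^{p^{N-1}}a_{N-1},0,\ldots),\qquad f^1(z)=(tz_0,t^pz_1,\ldots,t^{p^{N-1}}z_{N-1},0,\ldots).
\]
They satisfy $f^0(1)=[t]$ and $\delta f^0=f^1\partial_N$. Compose them with the flat resolution $\partial_N'\to\partial_N$ and apply Proposition~\ref{prop:cosimplicial}(b). We get a map $\Gamma_W(D\partial'_N)\to DA$ which sends a class $x\in H$ to $tx$. In weight $q$ it is a map
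\[
  \Gamma^q_W(D\partial'_N)\To t^q\,DK .
\]
The source has cohomology $t^{q-i}\Lambda^iH$ in degrees $0\leq i\leq q$ and none elsewhere. In these degrees the map is, up to sign, the multiplication $\Lambda^iH\to\cH^i(K)$, which is an isomorphism. Together with Proposition~\ref{prop:cosimplicial}(c), this gives
\begin{equation}\label{eqn:model}
  \Kos^q_W(\partial'_N)\;\simeq\;\tau_{\leq q}K\qquad(q<p^N).
\end{equation}

Dropping the last $N-n$ components defines a map $\partial_N\to\partial_n$, and hence a map of cdgas $\Kos_W(\partial'_N)\to\Kos_W(\partial'_n)$. On cohomology it is the projection $(\Lambda H)[t]/(t^{p^N})\to(\Lambda H)[t]/(t^{p^n})$. So it identifies $\Kos^q_W(\partial'_n)$ with $\tau_{\geq q-p^n+1}\Kos^q_W(\partial'_N)$. All the maps used are natural and compatible with increasing $N$.
\end{proof}

\begin{corollary}\label{cor:p-window}
Let $K$ be an abstract Koszul complex with a Cartier map. Then for all $q\geq 0$
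\[
  \tau_{[q-p+1,\,q]}K\;\simeq\;\tau_{\geq q-p+1}L\Gamma^q(\tau_{\leq 1}K).
\]
If $p\cO=0$, then moreover $L\Gamma^q(\tau_{\leq 1}K)\simeq\bigoplus_{j\geq 0}\tau_{[q-pj-p+1,\,q-pj]}K$.
\end{corollary}

\begin{proof}
The first assertion combines Theorem~\ref{thm:reconstr} for $n=1$ with Corollary~\ref{cor:length-one}.

If $p\cO=0$, then $h^p$ is closed for every $h\in K^0$, so $h^{[p]}\mapsto h^p$ defines a linear form $\Gamma^p(K^0)\to\cO$. Composing it with the comultiplication $\Gamma^r\to\Gamma^{r-p}\otimes\Gamma^p$ gives maps $\nu\colon\Gamma^r(K^0)\to\Gamma^{r-p}(K^0)$ with $\nu(1^{[r]})=1^{[r-p]}$. They commute with the Koszul differential, since $\Gamma(K^0)$ is cocommutative. Consider the maps
\[
  \Kos^q(\partial_1)\xrightarrow{\ \nu^j\ }\Kos^{q-pj}(\partial_1)\To\tau_{\geq q-pj-p+1}\Kos^{q-pj}(\partial_1)\simeq\tau_{[q-pj-p+1,\,q-pj]}K .
\]
By \eqref{eqn:kos}, the $j$-th one is an isomorphism on $\cH^i$ for $q-pj-p<i\leq q-pj$. Together they give a quasi-isomorphism to the direct sum.
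\end{proof}

\begin{remark}
The object $L\Gamma^q_W(\partial)$ is invariant under quasi-isomorphisms of Koszul data. For $n\geq 2$ we do not claim that it depends only on the image of $\partial$ in the derived category of all $W_n(\cO)$-modules.
\end{remark}

\subsection{Application to the de Rham complex}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Since $k$ is perfect, we may identify $X'$ with $X$, and $\psi=C^{-1}$ is a Cartier map on $K_X$ by Example~\ref{ex:cartier}(b). The components of $Fa$ are $p$-th powers, so $E_n=F_*W_n\cO_X$. The conditions defining $Z_n$ say that $z_{i-1}=Cz_i$. Thus $z\mapsto z_{n-1}$ identifies $Z_n$ with $F^n_*Z_n\Omega^1_X$, and $\partial_n$ with Serre's map.

The module $Z_n$ has a filtration with graded pieces $\cZ^1K_X$ and $F^i_*\cB^1K_X$ for $0<i<n$. These are vector bundles, because $F$ is finite and flat. So $\partial_n$ is flat, and the $\Gamma^j_W(E_n)$ are vector bundles by Lemma~\ref{lem:flat}. Now apply Theorem~\ref{thm:reconstr} and Corollary~\ref{cor:p-window}.
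\end{proof}

\section{\texorpdfstring{Contraction operators and decompositions modulo $p^n$}{Contraction operators and decompositions}}\label{s:grading}

Let $K$ be an abstract Koszul complex with a Cartier map.

\subsection{Contraction operators}

Take $N$ large, write $E\to Z$ for $\partial'_N$, and let $P=\Kos_W(\partial'_N)$. By \eqref{eqn:model}, its weight $q$ part $P(q)$ is a bounded complex of flat modules representing $\tau_{\leq q}K$, for all $q<p^N$. Consider the map of $\Gamma_W(E)$-algebras
\[
  P\To P\otimes\Lambda H,\qquad z\longmapsto z\otimes 1+1\otimes[z]\quad(z\in Z),
\]
where $H$ has degree one and $\Lambda H$ has zero differential. It commutes with the differentials, since $d\Gamma_W(E)\subseteq\Gamma_W(E)\cdot\partial E$ and $\partial E$ maps to zero in $H$. Its components are maps of complexes
\[
  \rho_m\colon P(q)\To P(q-m)\otimes\Lambda^mH[-m].
\]
On $\cH^i$, the map $\rho_m$ is the comultiplication $\Lambda^iH\to\Lambda^{i-m}H\otimes\Lambda^mH$.

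\begin{lemma}\label{lem:theta}
If $\tau_{\leq m}K$ is decomposable, then for every $q$ there is an endomorphism $\Theta_m$ of $\tau_{\leq q}K$ in the derived category which acts on $\cH^i$ as multiplication by $\binom im$.
\end{lemma}

\begin{proof}
Choose $s\colon\Lambda^mH[-m]\to P(m)$ inducing the identity on $\cH^m$, and let $\Theta_m$ be the composition
\[
  P(q)\xrightarrow{\ \rho_m\ }P(q-m)\otimes\Lambda^mH[-m]\xrightarrow{\ 1\otimes s\ }P(q-m)\otimes P(m)\To P(q).
\]
On $\cH^i$ it is the comultiplication $\Lambda^i\to\Lambda^{i-m}\otimes\Lambda^m$ followed by the product, which equals $\binom im$.
\end{proof}

\subsection{The grading}

\begin{theorem}\label{thm:grading}
For $n\geq 1$, the following are equivalent.
\begin{enumerate}[(i)]
\item The map $\cO\to\tau_{\leq p^{n-1}}K$ has a retraction in the derived category.
\item The complex $\tau_{\leq p^{n-1}}K$ is decomposable.
\item For every $q$, the complex $\tau_{\leq q}K$ decomposes modulo $p^n$.
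\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $m=p^{n-1}$. A retraction $P(m)\to\cO$ restricts to retractions $r_j\colon P(j)\to\cO$ for $j\leq m$. For $0\leq i\leq m$, the map $(r_{m-i}\otimes 1)\rho_i\colon P(m)\to\Lambda^iH[-i]$ is an isomorphism on $\cH^i$.

(ii)$\Rightarrow$(iii). For $0\leq i\leq q$, consider the point
\[
  b(i)=\left(\tbinom i1,\tbinom ip,\ldots,\tbinom i{p^{n-1}}\right)\in\ZZ_{(p)}^n .
\]
By Lucas' theorem, its reduction modulo $p$ lists the lowest $n$ digits of $i$ in base $p$. So if $i\not\equiv i'\pmod{p^n}$, the ideals of $b(i)$ and $b(i')$ in $\ZZ_{(p)}[y_0,\ldots,y_{n-1}]$ are comaximal. By the Chinese remainder theorem, for each $c\in\ZZ/p^n$ there is a polynomial $g_c$ such that $g_c(b(i))$ equals $1$ for $i\equiv c$ and $0$ for the other $i\leq q$.

Substitute the operators $\Theta_{p^j}$ of Lemma~\ref{lem:theta} for the $y_j$, ordering each monomial arbitrarily. We obtain endomorphisms of $\tau_{\leq q}K$ which induce the projections of $\bigoplus_i\cH^i$ onto $\bigoplus_{i\equiv c}\cH^i$. The endomorphisms of a bounded complex which vanish on cohomology form a nilpotent ideal. Hence these projections lift to orthogonal idempotents with sum $1$. Idempotents split in the derived category, and we get the required decomposition.

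(iii)$\Rightarrow$(i). Take $q=p^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grading-intro}]
The first assertion is Theorem~\ref{thm:grading} for $K=K_X$ and $q=\dim X$. It shows that $K$ decomposes modulo $e$, hence modulo every divisor of $e$, and that $\tau_{<e}K$ is decomposable.

Conversely, suppose that $K\simeq\bigoplus K_c$ is a decomposition modulo $N$ with $N\nmid e$. Then the summand $\tau_{\leq e}K_0$ of $\tau_{\leq e}K$ equals $\tau_{<e}K_0$, which is a summand of $\tau_{<e}K$. So $\cO\to\tau_{\leq e}K$ has a retraction. By Theorem~\ref{thm:grading} the complex $\tau_{\leq e}K$ is decomposable, a contradiction.

Now fix a decomposition $K\simeq\bigoplus K_c$ modulo $e$. The conjugate spectral sequence is the direct sum of those of the $K_c$, so $d_r=0$ unless $e$ divides $r-1$. For $q\geq e$, the complex $\tau_{[q-e,q]}K_q$ has only two cohomology sheaves. Its extension class $o^q\in\Ext^{e+1}(\Lambda^qH,\Lambda^{q-e}H)$ induces $d_{e+1}$ on the $q$-th row. The operator $\rho_{q-e}$ gives a map
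\[
  \tau_{[q-e,q]}K_q\To\tau_{\leq e}K_0\otimes\Lambda^{q-e}H[e-q],
\]
which is the identity on $\cH^{q-e}$ and the comultiplication $\eta$ on $\cH^q$. Therefore $o^q=\pm(o^e\otimes 1)\circ\eta$. This is the contraction with $o^e\in H^{e+1}(X,\Lambda^eT_X)$, up to sign.
\end{proof}

\section{Abstract Koszul complexes without a Cartier map}\label{s:general}

In this section $\cO$ is arbitrary and $K$ is any abstract Koszul complex. In place of Witt vectors we use the formal multiplicative group of $K$, in the spirit of Artin and Mazur \cite{AM}.

\subsection{Distribution algebras}

A \emph{formal map} $f\colon M\to M'$ between $\cO$-modules is a sequence of homogeneous polynomial laws $f_j$ of degrees $j\geq 1$ \cite{Ro}. Equivalently, it is a map $M\otimes\mathfrak n\to M'\otimes\mathfrak n$, natural in the nilpotent commutative $\cO$-algebra $\mathfrak n$. It induces a map of coalgebras $\Gamma(M)\to\Gamma(M')$, by comparing homogeneous parts in
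\[
  \sum_jx^{[j]}\longmapsto\sum_jf(x)^{[j]}.
\]
This map preserves the filtration $\Fil_q=\Gamma^{\leq q}$ and induces $\Gamma(f_1)$ on the associated graded. If $G$ is a commutative group structure on $M$ given by formal maps, then $\Gamma(M)$ thus becomes a filtered commutative and cocommutative Hopf algebra $\Dist(G)$. Its associated graded is $\Gamma(M)$ with the usual product.

Let $G^0$ be $K^0$ with the group law $x+y+xy$, and let $G_0\subseteq G^0$ be the subgroup given by $\cO$. Give $\cZ^1K$ the additive law. The formula $\dlog(x)=dx/(1+x)$ defines a homomorphism $G^0\to\cZ^1K$ which has linear part $d$ and kills $G_0$. Applying $D$ to this two-term complex gives a cosimplicial group $G^r=G^0\times(\cZ^1K)^r$, which contains the constant subgroup $G_0$.

The normalized complex of the cosimplicial group $1+DK\otimes\mathfrak n$ begins with the logarithmic derivative $1+K^0\otimes\mathfrak n\to K^1\otimes\mathfrak n$. Elements $z\in\cZ^1K\otimes\mathfrak n$ give cocycles in it, since in the notation of \S\ref{ss:cosimplicial}
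\[
  (1+(v_2-v_1)z)(1+(v_1-v_0)z)=1+(v_2-v_0)z .
\]
We obtain a homomorphism $\varphi$ from $G^\bullet$ to the formal multiplicative group of $DK$. The rule $\sum x^{[j]}\mapsto\varphi(x)$ then defines a map of cosimplicial algebras $\Dist(G^\bullet)\to DK$, which restricts to a map $\chi\colon\Dist(G_0)\to\cO$. Writing $\chi_0$ for the counit of $\Dist(G_0)$, put
\[
  P=\Dist(G^\bullet)\otimes_{\Dist(G_0),\chi}\cO,\qquad Q=\Dist(G^\bullet)\otimes_{\Dist(G_0),\chi_0}\cO,
\]
with the quotient filtrations. Then $P$ maps to $DK$, and $Q$ is a cocommutative Hopf algebra with a filtered coaction $P\to P\otimes Q$.

\begin{lemma}\label{lem:PQ}
We have $\gr P=\gr Q=\Gamma(D[\cB^1K\to\cZ^1K])$. Both $\Fil_qP$ and $\Fil_qQ$ have cohomology $\Lambda^iH$ in degrees $i\leq q$ and none elsewhere. The map $P\to DK$ identifies $\Fil_qP$ with $\tau_{\leq q}K$.
\end{lemma}

\begin{proof}
Since $K^0/\cO=\cB^1K$ is flat, $\gr\Dist(G^r)=\Gamma(K^0\oplus(\cZ^1K)^r)$ is flat over $\gr\Dist(G_0)=\Gamma(\cO)$. As in Lemma~\ref{lem:flat}, one sees this by reducing to the case where $\cO\to K^0$ splits. Hence passing to the associated graded commutes with both tensor products, which proves the first assertion.

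By the proof of Proposition~\ref{prop:cosimplicial}(a), the cohomology algebra of $\gr P$ is $\Lambda H$, with $\gr_iP\simeq\Lambda^iH[-i]$. This gives the second assertion. The third holds because $P\to DK$ is multiplicative and induces the identity on $\cH^1$.
\end{proof}

\subsection{Decomposing the truncations}

We will use the fact that $\Gamma^i$, applied termwise to a flat cosimplicial module with bounded normalized complex, computes the functor $L\Gamma^i$ on the derived category; see \cite[I, \S 4.2]{Il1} and \cite[\S 2]{P1}. The normalized complexes of $\Fil_qP$ and $\Fil_qQ$ vanish in degrees above $q$, by Lemma~\ref{lem:PQ}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By assumption there is a retraction $r\colon\Fil_mP\to\cO$ in the derived category. The coaction induces the comultiplication of $\Lambda H$ on cohomology. Hence the composition
\[
  \Fil_mP\To\Fil_mP\otimes\Fil_mQ\xrightarrow{\ r\otimes 1\ }\Fil_mQ
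\]
is an isomorphism in the derived category, and $\Fil_mQ$ is decomposable too. Put $\bar Q_j=\Fil_jQ/\cO$, and choose a map $s\colon\bar Q_m\to H[-1]$ in the derived category which is the identity on $\cH^1$.

For $i\geq 1$, consider the iterated coaction $P\to P\otimes Q^{\otimes i}\to P\otimes(Q/\cO)^{\otimes i}$. It preserves filtrations, and the filtration of $Q/\cO$ starts in step one. It therefore sends $\Fil_{i+m-1}P$ into $\Fil_{m-1}P\otimes\bar Q_m^{\otimes i}$. Since $Q$ is cocommutative, the image consists of tensors symmetric in the last $i$ factors. By flatness, these form $\Fil_{m-1}P\otimes\Gamma^i(\bar Q_m)$. We obtain a map
\[
  \gamma_i\colon\tau_{\leq i+m-1}K\simeq\Fil_{i+m-1}P\To\Fil_{m-1}P\otimes\Gamma^i(\bar Q_m)\xrightarrow{\ r\otimes L\Gamma^i(s)\ }L\Gamma^i(H[-1])=\Lambda^iH[-i].
\]
Its restriction to $\Fil_iP$ is the projection onto $\gr_iP=\Gamma^i(\bar Q_1)$, followed by $L\Gamma^i$ of the isomorphism $\bar Q_1\to\bar Q_m\to H[-1]$. Thus $\gamma_i$ is an isomorphism on $\cH^i$. Put $\gamma_0=r$.

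Now let $0\leq a\leq b<a+m$. For $a\leq i\leq b$, the map $\gamma_i$ restricts to $\tau_{\leq b}K$ and then factors through $\tau_{[a,b]}K$. Together these maps give an isomorphism $\tau_{[a,b]}K\to\bigoplus_{i=a}^b\Lambda^iH[-i]$.
\end{proof}

\begin{corollary}
Let $K$ be an abstract Koszul complex over a $\ZZ_{(p)}$-algebra. If $\tau_{\leq p^{n-1}}K$ is decomposable, then so is every truncation of $K$ in $p^n-1$ consecutive degrees.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:general}, it suffices to find for each $i<p^n$ a map $s_i\colon\Lambda^iH[-i]\to K$ inducing the identity on $\cH^i$. Such maps are given for $i\leq p^{n-1}$. A larger $i<p^n$ is not a power of $p$, so $\binom ij$ is a unit for some $0<j<i$. As in \cite{DI}, we argue by induction and take for $s_i$ the comultiplication followed by the product $s_j\cdot s_{i-j}$, divided by $\binom ij$.
\end{proof}

\appendix

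\section{Two examples on projective space}

Let $q=p^n$ with $n\geq 1$. Let $Y=\mathbf P^q_{\mathbf F_p}$, with Euler sequence
\[
  0\To\cO_Y\xrightarrow{\ \xi\ }M\To T\To 0,\qquad M=\cO_Y(1)^{q+1}.
\]
Let $A=\Gamma(\cO_Y\,x)\otimes\Lambda M$ be the Koszul algebra of $\xi$, so that $dx^{[j]}=x^{[j-1]}\xi$. Its weight $w$ part $A(w)$ is quasi-isomorphic to $\Lambda^wT[-w]$. In weight $q$ we get the exact sequence
\[
  0\To\cO_Y\To M\To\Lambda^2M\To\cdots\To\Lambda^qM\To\Lambda^qT\To 0 .
\]
Its class $\beta$ generates $\Ext^q(\Lambda^qT,\cO_Y)=H^q(Y,\omega_Y)\neq 0$, because $\Lambda^iM\otimes\omega_Y$ has no cohomology for $1\leq i\leq q$.

\begin{example}\label{ex:A1}
Let $K\subseteq A$ be spanned over $\Lambda M$ by the $x^{[j]}$ with $j<q$. It is a subalgebra since $q$ is a power of $p$. Splitting the Euler sequence locally, we see that $K$ is an abstract Koszul complex with
\[
  \cH^1(K)=T\oplus\cO_Y\cdot[x^{[q-1]}\xi].
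\]
Its weight $w$ part has cohomology $\Lambda^wT$ in degree $w$ and, if $w\geq q$, also $\Lambda^{w-q}T$ in degree $w-q+1$. At most one of these lies in degrees below $q$, so $\tau_{\leq q-1}K$ is decomposable. On the other hand, the weight $q$ part is $[M\to\cdots\to\Lambda^qM]$ in degrees $1,\ldots,q$, and its extension class is $\pm\beta$. Hence $\tau_{[1,q]}K$ is not decomposable.

This shows that Theorem~\ref{thm:general} is sharp for $m=p^n-1$, and that Theorem~\ref{thm:grading} fails without a Cartier map. For $n=1$ it shows that Corollary~\ref{cor:p-window} fails as well, since $L\Gamma^p(\tau_{\leq 1}K)$ is decomposable. In particular, the nonzerodivisor hypothesis in \cite[Theorem~2.8]{AS} cannot simply be deleted.
\end{example}

\begin{example}\label{ex:A2}
Consider the topos of sheaves on $Y$ equipped with an automorphism, ringed by $\cO=\cO_Y[\varepsilon]/(\varepsilon^2)$ with the identity automorphism. The $\Lambda M$-linear operator $\sigma\colon x^{[j]}\mapsto x^{[j-q]}$ on $A$ commutes with $d$. It is a derivation, being the $q$-th power of one. Let $K$ be $A[\varepsilon]$ with the automorphism $g=1+\varepsilon\sigma$. This is an abstract Koszul complex, and $g$ acts trivially on its cohomology.

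The zero map is a Cartier map on $K$. Indeed, write $h\in K^0$ as $c+y$ with $c\in\cO$ and $y$ in the divided power ideal. Then every $h^jdh$ is a linear combination of the forms $y^idy=d(i!\,y^{[i+1]})$.

Let $u\in W_n(K^0)$ be the truncation of the Witt vector attached to $x$ by \eqref{eqn:gamma}. Then $Fu=0$ and $\delta(u)=(\xi,0,\ldots,0)$. The components of $u$ have weight less than $q$, so $g$ fixes $u$. We obtain quasi-isomorphisms of Koszul data
\[
  [E_n\to Z_n]\;\longleftarrow\;\bigl[W_n(\cO)\oplus\cO u\to M[\varepsilon]\bigr]\;\To\;\bigl[W_n(\cO)\xrightarrow{0}T[\varepsilon]\bigr].
\]
Thus $\partial_n$ is equivalent to the split datum, and $\tau_{<q}K$ is decomposable.

However, $\tau_{\leq q}K$ is not decomposable. If it were, then $g$ would act as the identity on $\tau_{\leq q}K\simeq\bigoplus_{w\leq q}A(w)[\varepsilon]$ in the derived category of $\cO_Y[\varepsilon]$-modules. But the component $A(q)[\varepsilon]\to A(0)[\varepsilon]$ of $g$ is $\pm\varepsilon\beta\neq 0$. Replacing $g$ by the identity gives a decomposable complex with an equivalent datum $\partial_n$. So $\partial_n$ does not determine the truncations in $p^n+1$ consecutive degrees, and the modulus $p^n$ in Theorem~\ref{thm:grading} cannot be increased.
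\end{example}

\end{document}
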